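\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\calF}{\mathcal F}
\newcommand{\calO}{\mathcal O}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\ma}{\mathbf a}
\newcommand{\mv}{\mathbf v}
\newcommand{\mw}{\mathbf w}
\newcommand{\pt}{\mathbf p}
\newcommand{\Xt}{\widetilde X}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\MM}{M}
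\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\newcommand{\AlgLat}{\HH^*_{\mathrm{alg}}(S,\alpha,\Z)}

\title[Contractions realizing Brauer classes]{Hyperk\"ahler contractions realizing
Brauer classes on K3~surfaces: a proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frei, Petok and V\'arilly-Alvarado showed that an $n$-torsion Brauer class on a very
general K3 surface is represented by a $\PP^{n-1}$-bundle lying in the exceptional locus
of a hyperk\"ahler contraction. We give a short proof that does not use the Uhlenbeck
compactification. Dualizing a one-parameter family of twisted sheaves gives an inequality
between two line bundles on the moduli space, and Kodaira vanishing turns this inequality
into the contraction. The proof applies to every projective K3 surface.
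\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $S$ be a complex projective K3 surface. A class in $\Br(S)$ is represented by many
\'etale projective bundles over $S$, and one would like a representative of small rank that
occurs naturally in geometry. For very general $S$, Frei, Petok and V\'arilly-Alvarado
\cite[Theorem~1.1]{FPV} found such representatives inside hyperk\"ahler manifolds. Our aim
is a simpler proof of their theorem, which we obtain in the following slightly stronger form.

\begin{theorem}\label{thm:main}
Let $S$ be a projective K3 surface, let $n\geq 2$, and let $\alpha\in\Br(S)[n]$. There
exist hyperk\"ahler manifolds $X$ and $M$ with
\[
  \dim X\leq 4n-2,\qquad \dim M\leq 2n-2,
\]
a birational morphism $\pi\colon X\to Y$ of hyperk\"ahler varieties, and a commutative
diagram
\begin{center}
\begin{tikzcd}
E \arrow[r,hookrightarrow] \arrow[d,"\alpha"] & Q \arrow[d,"\rho"] \arrow[r,hookrightarrow]
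  & X \arrow[d,"\pi"] \\
S \arrow[r,hookrightarrow] & S\times M \arrow[r,hookrightarrow] & Y
\end{tikzcd}
\end{center}
whose horizontal arrows are closed immersions. Here $Q$ is the exceptional locus of $\pi$,
the map $\rho$ is an \'etale $\PP^{n-1}$-bundle, and its restriction $E\to S$ to any slice
$S\times\{A\}$ represents $\alpha$.
\end{theorem}

A nontrivial $n$-torsion class exists only if $n\geq2$, so this contains
\cite[Theorem~1.1]{FPV}. In addition, the Picard rank of $S$ is arbitrary, and all of
$S\times M$ embeds in $Y$. The order of $\alpha$ may be any divisor of $n$.

As in \cite{FPV}, the spaces $X$ and $M$ parametrize stable $\alpha$-twisted sheaves of rank
$n$, and $Q$ consists of the sheaves in $X$ that are not locally free. The difficulty is to
contract $Q$, and this is where our argument differs. A curve $C\not\subset Q$ carries a
family of sheaves, and the dual family maps the normalization of $C$ to a second moduli
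space $X'$. Both $X$ and $X'$ are GIT quotients, so they come with ample line bundles $H$
and $H'$. Serre duality shows that
\[
  H\cdot C+H'\cdot C\leq L\cdot C
\]
for an explicit line bundle $L$ on $X$ whose restriction to $Q$ is pulled back from an ample
bundle on $S\times M$. One application of Kodaira vanishing, on the blow-up of $Q$, then
gives the morphism $\pi$, its exceptional locus, and the embedding of $S\times M$.

\subsection{Relation to earlier work}
Projective bundles over K3 surfaces in exceptional loci were studied by Hassett and
Tschinkel \cite{HT} and, for fourfolds, by van Geemen and Kapustka \cite{vGK}. The choice of
$X$, $M$ and $Q$, the numerical range in Setup~\ref{setup}, and the double dual argument that
opens the proof of Lemma~\ref{lem:boundary} are taken from \cite{FPV}. We prove what we need
of them and quote no result of that paper.

Both proofs rest on Yoshioka's theory of moduli spaces of twisted sheaves \cite{Yoshioka},
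which we recall in \S\ref{subsec:moduli}. The original proof
\cite[Theorems~3.2, 5.1 and~8.2]{FPV} has four further inputs:
\begin{enumerate}
\item Li's morphism to the Uhlenbeck compactification and the determination of its fibers
  \cite{Li}, \cite[\S8.2]{HL}, in a twisted version for which it refers to \cite[\S8]{BM};
\item a twisted analogue of \cite[Proposition~8.2.13]{HL}, left to the reader, to embed $S$
  in $Y$;
\item flatness and base change for double duals along a stratification of the moduli space
  \cite{Lieblich};
\item the dimension of Quot schemes of finite-length quotients \cite{Lieblich}.
\end{enumerate}
The first is the most substantial. Its classical proof uses restriction theorems and theta
functions on moduli of bundles on curves, while the treatments of the twisted case by Bayer
and Macr\`i \cite{BM} and, recently, by Nuer, Tajakka and Tirabassi \cite[\S3]{NTT} use
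Bridgeland stability. We need none of (1)--(4). Lemmas~\ref{lem:duality}
and~\ref{lem:contract} replace the first two, Hartogs' theorem replaces the third, and the
fourth does not arise.

Some of our ingredients are familiar. Up to a multiple, $L$ is the twisted form of the
Donaldson line bundle used by Li. Lemma~\ref{lem:duality} was suggested by the fact that the
derived dual exchanges the two sides of the Uhlenbeck wall \cite[\S8]{BM}. The normal bundle
computation in Lemma~\ref{lem:contract} is Mukai's \cite[\S3]{Mukai}, and lifting sections
from a divisor by Kodaira vanishing is a standard device; compare \cite[\S4]{LLSvS}.

\subsection*{Outline}
In \S\ref{sec:prelims} we state the facts about moduli spaces that we use. In
\S\ref{sec:contraction} we construct the contraction from a suitable Mukai vector, and in
\S\ref{sec:proof} we show that such a vector exists.

\subsection*{Notation}
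The ground field is $\C$. A \emph{hyperk\"ahler manifold} is a projective irreducible
holomorphic symplectic manifold; as in \cite{FPV}, a point is allowed. A \emph{hyperk\"ahler
variety} is a normal projective variety receiving a birational morphism from a hyperk\"ahler
manifold. We often write line bundles additively. The dual $F^\vee=\sHom(F,\calO)$ is never
derived. For an $\alpha$-twisted vector bundle $A$, the bundle $\PP(A)$ of rank one quotients
represents $\alpha$. (With the opposite sign convention, apply the construction to
$\alpha^{-1}$.)

\section{Preliminaries}\label{sec:prelims}

\subsection{Mukai vectors and stability}\

\smallskip
\noindent Reference: \cite[\S\S1--2]{HS}.
\smallskip

Fix an ample line bundle $h=\calO_S(1)$ and a class $\alpha\in\Br(S)[n]$. By the Kummer
sequence, $\alpha$ has a B-field lift $B\in\frac1n\HH^2(S,\Z)$. The Mukai vector
$v(F)=\ch^B(F)\sqrt{\td(S)}$ of an $\alpha$-twisted sheaf lies in the even lattice
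\[
  \AlgLat=\{(r,\xi,s)\in\HH^*(S,\Z):\xi-rB\in\NS(S)_\Q\},\qquad (r,\xi,s)^2=\xi^2-2rs.
\]
A skyscraper sheaf $\calO_x$ has vector $\pt=(0,0,1)$. If a vector bundle has vector
$\mw=(r,\xi,s)$, then its dual is $\alpha^{-1}$-twisted and has vector $\mw^\vee=(r,-\xi,s)$
with respect to $-B$.

A torsion-free sheaf with vector $(r,\xi,s)$ has slope $\xi h/r$. We call it \emph{stable} if
every subsheaf of smaller positive rank has smaller slope. Stability of torsion-free sheaves
is preserved by duals and by modifications at finitely many points.

\begin{defn}\label{def:coprime}
Let $\Lambda\subset\Z^2$ be the image of $\AlgLat$ under $(r,\xi,s)\mapsto(r,\xi h)$. A
vector of positive rank is \emph{coprime} if its image is a primitive element of $\Lambda$.
\end{defn}

If $\mw$ is coprime, then it is primitive, and $\mw^\vee$ and all $\mw+j\pt$ are coprime. A
sheaf with coprime vector has no subsheaf of smaller positive rank and equal slope. Thus $h$
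is general for $\mw$, and the slope and Gieseker notions of stability and semistability all
agree.

\subsection{Moduli spaces and their polarizations}\label{subsec:moduli}\

\smallskip
\noindent References: \cite[\S\S2--3]{Yoshioka}, \cite[\S8.1]{HL}.
\smallskip

\begin{theorem}[{\cite[Theorem~3.16 and \S2.3]{Yoshioka}}]\label{thm:yoshioka}
Let $\mw$ be coprime. The moduli space $\MM(\mw)$ of stable $\alpha$-twisted sheaves with
vector $\mw$ is nonempty if and only if $\mw^2\geq-2$. In that case it is a hyperk\"ahler
manifold of dimension $\mw^2+2$, and $S\times\MM(\mw)$ carries a universal sheaf, twisted by
$\alpha\boxtimes\beta$ for some $\beta\in\Br(\MM(\mw))$.
\end{theorem}

We also use the polarization that comes with the construction of $\MM(\mw)$. Fix a nonzero
$\alpha$-twisted vector bundle $G$. For a flat family $\calF$ of sheaves in $\MM(\mw)$ with
base $T$, and the projection $p\colon S\times T\to T$, put
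\[
  P(k)=\chi\bigl(G^\vee\otimes\calF_t(k)\bigr),\qquad
  \lambda_\calF(k)=\det Rp_*\bigl(G^\vee\otimes\calF(k)\bigr).
\]
The determinant commutes with base change and is additive in exact sequences, and scalar
automorphisms of $\calF$ act on $\lambda_\calF(k)$ with weight $P(k)$. Hence an integral
combination $\sum a_k\lambda(k)$ with $\sum a_kP(k)=0$ defines an untwisted line bundle on
$\MM(\mw)$. Its pullback to the base of any family $\calF$, even one twisted along the base,
is $\sum a_k\lambda_\calF(k)$.

For $l\gg m\gg0$, the space $\MM(\mw)$ is the GIT quotient by $\SL(V)$ of a scheme of
quotients $V\otimes G(-m)\twoheadrightarrow F$, where $\dim V=P(m)$, with respect to the
Pl\"ucker line bundle $\lambda(l)$. This is the construction of \cite[\S2.2]{Yoshioka}; see
also \cite[Theorem~4.7]{Simpson}. On the stable locus $\lambda(m)=\det V\otimes\calO$ is
$\SL(V)$-equivariantly trivial. So $P(m)\lambda(l)$ descends to the line bundle
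\begin{equation}\label{eq:ample}
  H=P(m)\lambda(l)-P(l)\lambda(m),
\end{equation}
which is therefore ample on $\MM(\mw)$.

\section{The geometry of the contraction}\label{sec:contraction}

\begin{setup}\label{setup}
Let $\ma\in\AlgLat$ be a coprime vector of rank $n\geq2$ with
\[
  -2\leq\ma^2\leq2n-4 .
\]
Put $\mv=\ma-\pt$, $M=\MM(\ma)$ and $X=\MM(\mv)$. By Theorem~\ref{thm:yoshioka}, these are
hyperk\"ahler manifolds with
\begin{equation}\label{eq:dims}
  \dim M=\ma^2+2,\qquad \dim X=\dim M+2n .
\end{equation}
Let $\calA$ be the twisted universal sheaf on $S\times M$.
\end{setup}

\begin{theorem}\label{thm:contraction}
In Setup~\ref{setup}, the sheaf $\calA$ is locally free, and $Q=\PP(\calA)$ embeds in $X$. It
is the exceptional locus of a birational morphism $\pi\colon X\to Y$ onto a normal projective
variety, and $\pi|_Q$ is the projection $\rho\colon Q\to S\times M$ followed by a closed
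immersion.
\end{theorem}

The proof takes three lemmas.

\subsection{The sheaves that are not locally free}

\begin{lemma}\label{lem:boundary}
Every sheaf in $M$ is locally free. There is a closed immersion
$Q=\PP(\calA)\hookrightarrow X$, of codimension $n-1$, whose image is the set of sheaves that
are not locally free.
\end{lemma}

\begin{proof}
If $F$ is stable, then $F^{\vee\vee}$ is a stable vector bundle with vector $v(F)+\ell\pt$,
where $\ell$ is the length of $F^{\vee\vee}/F$. For $j\geq1$ we have
$(\ma+j\pt)^2=\ma^2-2nj<-2$, so no stable sheaf has vector $\ma+j\pt$. Hence $\ell=0$ for
$F\in M$, and $\ell\leq1$ for $F\in X$. The sheaves in $X$ that are not locally free are thus
exactly the kernels of surjections $A\to\calO_x$ with $A\in M$ and $x\in S$.

Let $u\colon Q\to S$ be the projection, $\gamma\colon Q\to S\times Q$ its graph, and
$\calA_Q$ the family on $S\times Q$ pulled back from $M$. The tautological quotient
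$\gamma^*\calA_Q=\rho^*\calA\to\calO_Q(1)$ gives an exact sequence of $Q$-flat twisted sheaves
\begin{equation}\label{eq:universal}
  0\to\calF\to\calA_Q\to\gamma_*\calO_Q(1)\to0 .
\end{equation}
The family $\calF$ defines a morphism $Q\to X$ with the stated image.

A kernel $F=\ker(A\to\calO_x)$ determines the point of $Q$ it comes from. Indeed, $x$ is its
singular point, and by Hartogs' theorem the inclusion $F\subset A$ is the natural map
$F\to i_*i^*F$, where $i\colon S\smallsetminus\{x\}\hookrightarrow S$. The same formula holds
for families over $\C[\epsilon]/(\epsilon^2)$, since $A$ is then locally free on the
Cohen--Macaulay scheme $S[\epsilon]$. It recovers the deformation of $A$, the quotient, and
hence the support of the quotient. So the proper morphism $Q\to X$ is injective on points and
on tangent vectors, and is a closed immersion. Finally, $\dim Q=\dim M+n+1$, so the
codimension is $n-1$ by \eqref{eq:dims}.
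\end{proof}

\subsection{Positivity from duality}
From now on, we take the bundle $G$ of \S\ref{subsec:moduli} to be a member of $M$. Let
$\mw\in\{\ma,\mv\}$. For $F\in\MM(\mw)$ we have $c_1(G^\vee\otimes F)=0$, so by Riemann--Roch
the polynomial $P(k)=\frac12n^2h^2k^2+P(0)$ is \emph{even}. In particular,
\[
  L_\mw=\lambda(-1)-\lambda(1)
\]
is a line bundle on $\MM(\mw)$.

\begin{lemma}\label{lem:duality}
There are an integer $c>0$ and an ample line bundle $H$ on $\MM(\mw)$ such that
$cL_\mw\cdot C\geq H\cdot C$ for every irreducible curve $C\subset\MM(\mw)$ whose general
point is a locally free sheaf.
\end{lemma}

\begin{proof}
Consider also the moduli space $\MM(\mw^\vee)$ of $\alpha^{-1}$-twisted sheaves, with
$G^\vee$ in the role of $G$. Its Hilbert polynomial is $P(-k)=P(k)$. Choose $l\gg m\gg0$ so
that \eqref{eq:ample} gives ample bundles $H$ on $\MM(\mw)$ and $H'$ on $\MM(\mw^\vee)$. As
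$P$ grows quadratically, we may assume that
\[
  P(l)>P(m)\qquad\text{and}\qquad c:=mP(l)-lP(m)>0 .
\]

Let $T$ be the normalization of $C$. Since $\Br(T)=0$ by Tsen's theorem, the map
$T\to\MM(\mw)$ comes from an $\alpha$-twisted family $\calF$ on $S\times T$. Its fibers are
torsion free and almost all are locally free, so $\calF$ is locally free outside a finite set.

The sheaf $\calF^\vee$ is torsion free, hence flat over $T$. For $t\in T$, apply
$\sHom(\calF,-)$ to the ideal sheaf sequence of the divisor $S\times\{t\}$. This gives an
injection $(\calF^\vee)_t\hookrightarrow(\calF_t)^\vee$, which is an isomorphism outside a
finite set. Thus every fiber of $\calF^\vee$ is stable. The general fiber has vector
$\mw^\vee$, so $\calF^\vee$ defines a morphism $T\to\MM(\mw^\vee)$, and $H'\cdot T\geq0$.

It remains to compare degrees. Put $d(k)=\deg\lambda_\calF(k)$ and
$d'(k)=\deg\lambda_{\calF^\vee}(k)$. By Riemann--Roch on $S\times T$, where $h^3=0$, the
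function $d$ is a polynomial of degree at most $2$. Therefore
\begin{equation}\label{eq:odd}
  d(-k)-d(k)=k\bigl(d(-1)-d(1)\bigr)=k\,L_\mw\cdot T .
\end{equation}
The flat family $\calF$ has local projective dimension at most $1$, because its fibers do. So
the only cohomology sheaves of $R\sHom(\calF,\calO)$ are $\calF^\vee$ and the finitely
supported sheaf $\sExt^1(\calF,\calO)$. Let $\delta\geq0$ be the length of
$G\otimes\sExt^1(\calF,\calO)$. As $\omega_S$ is trivial, relative Serre duality reads
\[
  Rp_*\bigl(G\otimes R\sHom(\calF,\calO)(k)\bigr)\cong
  R\sHom\bigl(Rp_*(G^\vee\otimes\calF(-k)),\calO_T\bigr)[-2],
\]
and taking degrees gives $d'(k)-\delta=-d(-k)$. With \eqref{eq:odd}, this becomes
\[
  d(k)+d'(k)=\delta-k\,L_\mw\cdot T .
\]
Substituting into \eqref{eq:ample}, we obtain
\[
  H\cdot T+H'\cdot T=c\,L_\mw\cdot T-\delta\bigl(P(l)-P(m)\bigr)\leq c\,L_\mw\cdot T .
\]
Since $H'\cdot T\geq0$, the lemma follows.
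\end{proof}

\subsection{A contraction criterion}
The last lemma does not involve moduli spaces.

\begin{lemma}\label{lem:contract}
Let $X$ be a hyperk\"ahler manifold, $Q\subset X$ a smooth subvariety of codimension
$r\geq1$, and $\rho\colon Q\to Z$ an \'etale $\PP^r$-bundle over a projective manifold. Let
$L$ and $H$ be line bundles on $X$, with $H$ ample, and assume that
\begin{enumerate}
\item[(a)] $L|_Q\cong\rho^*N$ for an ample line bundle $N$ on $Z$;
\item[(b)] $L\cdot C\geq H\cdot C$ for every irreducible curve $C\not\subset Q$.
\end{enumerate}
Then a multiple of $L$ defines a birational morphism $\pi\colon X\to Y$ onto a normal
projective variety, with exceptional locus $Q$, and $\pi|_Q$ is $\rho$ followed by a closed
immersion $Z\hookrightarrow Y$.
\end{lemma}

\begin{proof}
The symplectic form makes the relative tangent bundle $T_\rho$ a subbundle of $\Omega_X|_Q$.
On a fiber of $\rho$, the bundle $\Omega_Q$ is an extension of $\Omega_{\PP^r}$ by a trivial
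bundle, and $T_{\PP^r}$ has no nonzero map to either. So $T_\rho$ lies in the conormal bundle
of $Q$, and equals it because both have rank $r$.

Let $\Xt\to X$ be the blow-up along $Q$, with exceptional divisor $D=\PP(T_\rho)$ and
canonical class $K_{\Xt}=(r-1)D$. (If $r=1$, then $\Xt=X$ and $D=Q$.) We suppress pullbacks
to $\Xt$. Since $T_{\PP^r}$ is ample, $\calO_D(-D)=\calO_{\PP(T_\rho)}(1)$ is relatively ample
over $Z$. By (a), we can therefore fix $k>0$ such that $(kL-D)|_D$ is ample on $D$ and $kH-D$
is ample on $\Xt$. For small rational $\varepsilon>0$, the class
\[
  (kL-D)-\varepsilon(kH-D)
\]
is still ample on $D$, and by (b) it is positive on every irreducible curve not contained in
$D$. Hence it is nef. A nef class plus an ample class is ample
\cite[Corollary~1.4.10]{Laz}, so $kL-D$ is ample.

Take any $e\geq r$ for which $e(kL-D)$ and $ekN$ are very ample. By (a) and (b), $L$ is nef,
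so
\[
  ekL-D-K_{\Xt}=r(kL-D)+(e-r)kL
\]
is ample. Kodaira vanishing gives $\HH^1(\Xt,ekL-D)=0$, and thus the restriction map
\[
  \HH^0(X,ekL)=\HH^0(\Xt,ekL)\longrightarrow\HH^0(D,ekL)=\HH^0(Z,ekN)
\]
is surjective. So $|ekL|$ has no base points on $Q$, where it induces $\rho$ followed by an
embedding of $Z$. On the other hand, $|ekL|$ contains the subsystem $|e(kL-D)|+eD$. Viewed on
$X$, this subsystem has base locus exactly $Q$, and it embeds $X\smallsetminus Q$.

It follows that $|ekL|$ defines a morphism $\pi$ onto a projective variety $Y\supset Z$,
mapping $X\smallsetminus Q$ isomorphically onto $Y\smallsetminus Z$. As $r\geq1$, the
exceptional locus is $Q$. For $e$ sufficiently large and divisible we have
$\pi_*\calO_X=\calO_Y$ \cite[Theorem~2.1.27]{Laz}, so $Y$ is normal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
By Lemma~\ref{lem:boundary}, $Q$ is a $\PP^{n-1}$-bundle over $Z=S\times M$, embedded in $X$
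with codimension $n-1$, and all sheaves outside $Q$ are locally free. By
Lemma~\ref{lem:duality} for $\mv$, a positive multiple of $L_\mv$ satisfies condition (b) of
Lemma~\ref{lem:contract}.

For condition (a), let $W=u^*G^\vee\otimes\calO_Q(1)$, a twisted bundle of rank $n$ on $Q$.
The sequence \eqref{eq:universal} gives
$\lambda_\calF(k)=\lambda_{\calA_Q}(k)-\det W-nk\,u^*h$, and hence
\[
  L_\mv|_Q\cong\rho^*\bigl(\calO_S(2n)\boxtimes L_\ma\bigr).
\]
All sheaves in $M$ are locally free, so Lemma~\ref{lem:duality} for $\ma$ applies to every
curve in $M$. It expresses a positive multiple of $L_\ma$ as an ample class plus a nef class.
Thus $L_\ma$ is ample, condition (a) holds, and Lemma~\ref{lem:contract} gives $\pi$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{lemma}\label{lem:vector}
For $n\geq2$ and $\alpha\in\Br(S)[n]$, there is a vector $\ma$ as in Setup~\ref{setup}.
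\end{lemma}

\begin{proof}
The lattice $\AlgLat$ contains $(n,nB,0)$ and $(0,h,0)$. So $\Lambda$ has a basis
$(r_0,d_0)$, $(0,d_1)$ in which $r_0$ is a positive divisor of $n$. The element
$\frac{n}{r_0}(r_0,d_0)+(0,d_1)$ is primitive in $\Lambda$, so any lift $\ma$ of it is coprime
of rank $n$. Adding $\pt$ to $\ma$ gives another lift and lowers the even integer $\ma^2$ by
$2n$. The numbers $-2,0,\dots,2n-4$ represent all even classes modulo $2n$, so some lift has
its square among them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:contraction} to the vector of Lemma~\ref{lem:vector}. This gives the
right-hand square of the diagram, and \eqref{eq:dims} gives $\dim M\leq2n-2$ and
$\dim X\leq4n-2$. Any $A\in M$ is an $\alpha$-twisted vector bundle of rank $n$, so
$E=\rho^{-1}(S\times\{A\})=\PP(A)$ is an \'etale $\PP^{n-1}$-bundle representing $\alpha$.
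The morphism $\pi$ contracts it onto $S\times\{A\}\subset Y$.
\end{proof}

\begin{remark}
For the vectors used in \cite[Theorem~8.2]{FPV}, the Uhlenbeck morphism has the same fibers
as $\pi$. So $Y$ is the normalization of its image, and the two proofs produce the same
contraction up to normalization.
\end{remark}

\end{document}
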